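# An Itô–Szép theorem for hereditarily G-permutable subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subgroup $A$ of a finite group $G$ is hereditarily $G$-permutable if every subgroup $B$ has a conjugate under $\langle A,B\rangle$ that permutes with $A$. We prove that such a subgroup acts by scalars on every chief factor of $G/A_G$. In particular, $A^G/A_G$ is supersolvable. The special case of simple $G$ is the Galt–Tyutyanov conjecture, which Zhang recently obtained from the classification of finite simple groups. Our proof covers all finite groups and uses neither the classification nor computation.

## 1. Introduction

All groups are finite. For $A\le H$, we write $A_H$ and $A^H$ for the core and the normal closure of $A$ in $H$.

A subgroup $A$ is *quasinormal* in $G$ if it permutes with every subgroup. Ore [14] proved that $A$ is then subnormal. Itô and Szép [10] proved that $A/A_G$ is nilpotent, and hence so is $A^G/A_G$. Maier and Schmid [13] placed $A^G/A_G$ in the hypercentre of $G/A_G$.

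Skiba introduced a weaker condition; see [8, 16]. A subgroup $A$ is *hereditarily $G$-permutable*, or *hp in $G$*, if
$$\text{for every } B\le G \text{ there is } x\in\langle A,B\rangle \text{ with } AB^x=B^xA .$$
Such a subgroup need not be subnormal: every subgroup of $S_3$ is hp.

**Previous results.** Problem 17.112(b) of the Kourovka Notebook [12] asks which nonabelian simple groups have a proper nontrivial hp subgroup. Galt and Tyutyanov [5] conjectured that none do. Tyutyanov and Bychkov treated the sporadic groups, and Vasil'ev and Tyutyanov treated the alternating groups (see [16]). Galt and Tyutyanov [4, 5, 6] treated the sporadic and exceptional groups, $\mathrm{PSL}_2(q)$ and $\mathrm{PSU}_3(q)$.

Zhang's preprint [16] treats the remaining classical groups and deduces the conjecture from the classification. A companion preprint [17] determines the simple groups that arise when $x$ may be any element of $G$. Results on nonsimple groups, such as [2, 11], assume that a whole family of subgroups is hp. To our knowledge, it was not known whether $A^G/A_G$ is even solvable for a single hp subgroup $A$ of an arbitrary finite group.

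**New results.** We say that $A$ *acts by scalars* on a chief factor $V$ if one of the following holds:

- $V$ is an elementary abelian $q$-group, and each element of $A$ acts as multiplication by an element of $\mathbb F_q^\times$;
- $V$ is nonabelian, and $A$ centralizes it.

**Theorem A.** *Let $A$ be hereditarily $G$-permutable in a finite group $G$. Then $A$ acts by scalars on every chief factor of $G/A_G$. Consequently, $[A,G]A_G/A_G$ is nilpotent and $A^G/A_G$ is supersolvable.*

The second sentence of the conclusion follows from the first. Indeed, suppose that $A$ acts by scalars on all chief factors of a group $G$. Then $[A,G]$ centralizes them all, so it lies in the Fitting subgroup $F(G)$. Hence $A^G$ is solvable. It acts by scalars on the $G$-chief factors inside it, so it is supersolvable.

**Corollary B.** *Let $A$ be hp in $G$.*

1. *The derived subgroup $A'$ is subnormal in $G$.*
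2. *If $A$ is perfect, then it is normal. If $A$ is solvable, then it lies in the solvable radical of $G$.*
3. *If $F(G/A_G)=1$, then $A$ is normal. In particular, a nonabelian simple group has no proper nontrivial hp subgroup.*

For (1), note that $A'A_G/A_G$ lies in a nilpotent normal subgroup. Parts (2) and (3) follow from the solvability of $A^G/A_G$.

Section 7 shows that the classical conclusions do not carry over. The group $A/A_G$ need not be nilpotent, and the $G$-chief factors in $A^G/A_G$ need not be cyclic.

**Tools.** We use Sylow and Hall theory, the Schur–Zassenhaus theorem for a solvable normal subgroup, coprime action, and the focal subgroup theorem [9]. We also use three classical results.

- **Burnside** [3, Theorem 3.5B]. A transitive group of prime degree $q$ is 2-transitive or is contained in $\mathrm{AGL}_1(q)$.
- **Baer** [9, Chapter 2]. If $\langle t,t^h\rangle$ is a $p$-group for all $h\in H$, then $t\in O_p(H)$.
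- **Glauberman** [7] **and Stellmacher** [15]. Every nontrivial $p$-group $S$ has a nontrivial characteristic subgroup $W(S)$ with the following property. If $X$ is solvable, $S\in\mathrm{Syl}_p(X)$, $O_{p'}(X)=1$ and $6\nmid|X|$, then $W(S)\trianglelefteq X$.

## 2. Subgroups of prime power index

Let $A$ be hp in $G$, and let $\Omega$ be the set of right cosets of $A$. A *$p$-overgroup* is a subgroup $E\ge A$ such that $|E:A|$ is a power of $p$, possibly $1$. It is *full in $H$* if $E\le H$ and $p\nmid|H:E|$.

**Lemma 2.1.**

(a) *$A$ is hp in every overgroup, and its image is hp in every quotient of $G$.*

(b) *For each prime $p$, every overgroup $H$ of $A$ contains a $p$-overgroup that is full in $H$.*

(c) *Every subgroup of $G$ has an orbit on $\Omega$ that is a block. If $B$ is transitive and $B_0\trianglelefteq B$, then the orbits of $B_0$ form a block system for $G$.*

*Proof.* Part (a) is immediate. For (b), multiply $A$ by a Sylow $p$-subgroup of $H$ that permutes with it.

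For (c), if $A^xB$ is a subgroup, then the $B$-orbit of the point $Ax$ is a block. A transitive group $B$ permutes the orbits of $B_0$ transitively, so these orbits are the translates of a block. ∎

Recall that an automorphism of an abelian group that preserves every subgroup has the form $v\mapsto v^m$.

**Lemma 2.2.** *Let $V$ be an $A$-invariant $q$-subgroup of $G$.*

(a) *If $V$ is abelian, then $A$ normalizes every subgroup between $A\cap V$ and $V$.*

(b) *Suppose that $A\cap V=1$ and that some $q'$-element of $A$ acts nontrivially on $V$. Then $V$ is abelian, $A$ normalizes all its subgroups, and $A/C_A(V)$ is cyclic. Every $q'$-element of $A$ acts trivially or fixed-point-freely on $V$. In particular, $V=[V,A]$.*

*Proof.* (a) Let $A\cap V\le U\le V$. Every $\langle A,U\rangle$-conjugate of $U$ is an $A$-conjugate, so $AU$ is a subgroup. Hence $U=AU\cap V$ is $A$-invariant.

(b) Let $t\in A$ be a $q'$-element acting nontrivially. By (a), applied in $AV/\Phi(V)$, it acts on $V/\Phi(V)$ as a scalar $\lambda\ne1$.

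Suppose that $V$ is nonabelian. Factoring out $[V',V]$, we may assume that $V$ has class 2. Take $v\in V\setminus\Phi(V)$. By (a) in $AV/V'$, the abelian group $\langle v\rangle V'$ is $A$-invariant. By (a) again, $t$ acts on it as $u\mapsto u^m$, where $m\equiv\lambda\pmod q$. But $t$ acts as $\lambda^2$ on $V'/\Phi(V')$, which is generated by commutators. This gives $\lambda^2=\lambda$, a contradiction.

Thus $V$ is abelian, and $A$ acts through $(\mathbb Z/q^e)^\times$, where $q^e$ is the exponent of $V$. The existence of $t$ forces $q$ to be odd, so this unit group is cyclic. Its nontrivial $q'$-elements are not congruent to $1$ modulo $q$. ∎

**Lemma 2.3.** *If $A_G=1$ and $|G:A|=q$ is prime, then $G\le\mathrm{AGL}_1(q)$.*

*Proof.* By Burnside's theorem we may assume that $G$ is 2-transitive. Let $T$ be the stabilizer of two points. Any two fixed points of $T$ have stabilizer exactly $T$, so $N_G(T)$ is 2-transitive on $\mathrm{Fix}(T)$. Hence $N_G(T)$ fixes no point of $\Omega$.

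By Lemma 2.1(c), $N_G(T)$ is transitive. Thus $T=1$ and $|G|=q(q-1)$, so $G$ has a normal Sylow $q$-subgroup. ∎

**Proposition 2.4.** *Suppose that $A_G=1$ and $|G:A|=q^n$. Then $G=Q\rtimes T$, where $Q$ is a $q$-group and $T\le A$ is cyclic of order dividing $q-1$. Every nonidentity element of $T$ fixes exactly one point of $\Omega$.*

*Proof.* **Step 1.** We show by induction on $n$ that $G$ has a normal Sylow $q$-subgroup, with abelian quotient of exponent dividing $q-1$.

Let $n\ge1$. A Sylow $q$-subgroup $Q$ is transitive. By Lemma 2.1(c), the orbits of a central subgroup of $Q$ of order $q$ form a block system $\Sigma$. Let $K$ be the kernel of the action on $\Sigma$. The stabilizer of a block is $AK$, so induction applies to $G/K$.

By Lemma 2.3, $K$ embeds in a direct power of $\mathrm{AGL}_1(q)$. Write $K=U\rtimes T_0$, where $U=O_q(K)$ and $T_0$ is a $q'$-group. If $T_0=1$, we are done.

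Suppose that $T_0\ne1$. The groups induced by $K$ on the blocks are isomorphic, so $T_0$ has exactly one fixed point in each block. By the Frattini argument, $N_G(T_0)$ is transitive on $\Sigma$. So is a Sylow $q$-subgroup $B$ of $N_G(T_0)$. An element of $B$ that stabilizes a block fixes a point of it, and therefore fixes it pointwise. Hence each $B$-orbit meets each member of $\Sigma$ exactly once.

One such orbit is a block, and $K$ acts faithfully on its $q$ translates. It follows that $|U|=q$ and $C_K(U)=U$. Thus $G/U$ embeds in $G/K\times\mathrm{Aut}(U)$, which completes the induction.

**Step 2.** We now have $G=Q\rtimes T$ with $T\le A$, and every $G$-chief factor in $Q$ has order $q$. Fix a $G$-chief series $(N_j)$ of $Q$. Call a factor $N_{j+1}/N_j$ *avoided* if $AN_{j+1}\ne AN_j$. There are $n$ avoided factors. We claim that $T$ acts on all of them by the same character.

Let $N_{j+1}/N_j$ and $N_{k+1}/N_k$ be consecutive avoided factors. Replace $(G,A)$ by $(AN_{k+1},AN_j)$ and factor out the core. We may then assume that $n=2$ and that $G$ has a normal subgroup $Z$ of order $q$. We must compare the actions of $T$ on $Z$ and on $Q/U$, where $U=Z\times(A\cap Q)$. Since $U\trianglelefteq G$ and $\Phi(U)\le A$, the group $U$ is elementary abelian.

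Suppose first that some $y\in Q\setminus U$ has order $q$. After conjugating $y$, the product $A\langle y\rangle$ is a subgroup, so $y$ normalizes $A\cap Q$. Then $A\cap Q$ is normal in $G$ and hence trivial. Now $Q=Z\times\langle y\rangle$, and Lemma 2.2(a) proves the claim.

Otherwise, $1\ne y^q\in U\cap Z(Q)=Z$ for all $y\in Q\setminus U$. For $u\in U$ we have
$$(yu)^q=y^q\nu(u),\qquad \nu(u)=u^{y^{q-1}}\cdots u^yu.$$
The homomorphism $\nu:U\to Z$ does not take the value $y^{-q}$, so it is trivial. Therefore $yU\mapsto y^q$ is a $T$-isomorphism from $Q/U$ to $Z$. This proves the claim.

**Step 3.** Let $\lambda:T\to\mathbb F_q^\times$ be the common character. By coprime action, an element $t\in T$ has $|C_Q(t):C_{A\cap Q}(t)|$ fixed points. This number is $q^n$ if $\lambda(t)=1$, and is $1$ otherwise. Since $G$ acts faithfully, $\lambda$ is injective. ∎

Call a $p$-overgroup $E$ *untwisted* if $E/A_E$ is a $p$-group, and *twisted* otherwise. Every 2-overgroup is untwisted.

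**Corollary 2.5.** *Let $E$ be a $p$-overgroup.*

(a) *If $E$ is untwisted, then $A$ is subnormal in $E$ and $O^p(E)=O^p(A)$.*

(b) *If $E$ is twisted, then $N_E(A)=A<E=A^E$, and every $E_1$ with $A<E_1\le E$ is twisted.*

(c) *The group $A/A_G$ is solvable.*

*Proof.* Part (a) is clear. For (b), work modulo $A_E$. The complement $T\ne1$ has a unique fixed point, so $N_E(A)=A$ and $N_E(T)\le A$. The Frattini argument gives $E=A^EN_E(T)=A^E$. Finally, $A$ is not subnormal in $E_1$.

For (c), the group $E/A_E$ is solvable, so $E$ and $A$ have the same solvable residual. By Lemma 2.1(b), the normalizer of this residual contains a Sylow subgroup of $G$ for every prime. The residual is therefore normal in $G$. ∎

## 3. A minimal counterexample

Throughout Sections 3–6, $G$ is a counterexample to Theorem A of least order. Then $A\ne1$ and $A_G=1$. By Corollary 2.5(c), $A$ is solvable. Every statement proved for $A$ also applies to its conjugates.

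**Lemma 3.1.** *$A$ acts by scalars on every abelian minimal normal subgroup $V$ of $G$.*

*Proof.* Let $V$ be a $q$-group, and put $V_0=A\cap V$. If $L$ is an $\ell$-overgroup with $\ell\ne q$, then $L\cap V=V_0$. Hence $N_G(V_0)$ has $q$-power index.

Let $E$ be a $q$-overgroup full in $G$, and let $Q\in\mathrm{Syl}_q(E)$. Then $G=N_G(V_0)Q$. As $V_0$ is core-free,
$$V_0\text{ contains no nontrivial }Q\text{-invariant subgroup.}\tag{1}$$
In particular, $A_E\cap V=1$, so $A_E$ centralizes $V$.

Put $\bar G=G/C_G(V)$. Then $O_q(\bar G)=1$, and $\bar Q\trianglelefteq\bar E$ by Proposition 2.4. Let $D$ be the core of $\bar A$ in $\bar G$. Its Sylow $q$-subgroup is normal, hence trivial. Thus $D$ centralizes $\bar Q$.

Put $J=[\bar A,\bar G]D$. By minimality, $J/D$ is nilpotent. Therefore $(\bar Q\cap J)\times D$ is normal in $\bar G$, which gives $\bar Q\cap J=1$. It follows that $[\bar A,\bar Q]=1$.

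By Lemma 2.2(a), each $a\in A$ acts on $V/V_0$ as a scalar $\lambda$. The image of the endomorphism $a-\lambda$ of $V$ is $Q$-invariant and lies in $V_0$. It is zero by (1). ∎

**Lemma 3.2.** $F(G)=1$.

*Proof.* Suppose that $V$ is a minimal normal $q$-subgroup. Put $C=(AV)_G$ and $U=C_C(V)$. Then $U=V(A\cap U)$ with $V$ central in $U$. The normal subgroup of $G$ generated by the commutators and $q$th powers of $U$ therefore lies in $A$. Hence $U$ is elementary abelian.

By minimality, $A$ acts by scalars on the chief factors of $G/C$. By Lemma 3.1, $C$ acts by scalars on $V$, so $G$ centralizes $C/U$. Thus $A$ acts by scalars on every chief factor of $G/U$.

Consider the normal subgroup
$$Y=U[A,G]\langle a^{q-1}:a\in A\rangle .$$
The group $Y/U$ is solvable and centralizes all $q$-chief factors of $G/U$. It therefore has a normal $q$-complement $J/U$. Coprime action gives $U=C_U(J)\times[U,J]$. By Lemma 3.1, $J$ centralizes every minimal normal subgroup of $G$ inside $U$. Hence $[U,J]=1$.

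It follows that $Y$ induces a $q$-group on $U$, so $Y$ centralizes every $G$-chief factor in $U$. On such a factor, each $a\in A$ commutes with $G$ and satisfies $a^{q-1}=1$. So $a$ is diagonalizable with $G$-invariant eigenspaces, and is a scalar. By the Jordan–Hölder theorem, $G$ is not a counterexample. ∎

Let $\mathcal H$ be the set of proper subgroups of $G$ that contain $A$. Theorem A holds in every member of $\mathcal H$.

**Lemma 3.3.**

(a) *$G=A^G$. Every $p$-overgroup belongs to $\mathcal H$, and so does the normalizer of every nontrivial solvable $A$-invariant subgroup.*

(b) *If $B\le G$ and $F(B)\ne1$, then some conjugate of $B$ lies in a member of $\mathcal H$.*

(c) *If $H_1,H_2\in\mathcal H$ and $O_p(H_1)\ne1\ne O_p(H_2)$ for some prime $p$, then $|G:H_1|$ and $|G:H_2|$ are not coprime.*

*Proof.* Since $F(G)=1$, some minimal normal subgroup $S$ is not centralized by $A$. If $AS<G$, then $A^{AS}$ is solvable by minimality. It then meets $S$ trivially and centralizes it, a contradiction. So $G=AS$.

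As $G/S$ is solvable, $S$ is the unique minimal normal subgroup. Hence every nontrivial normal subgroup is transitive on $\Omega$, and every member of $\mathcal H$ is core-free. Part (a) follows, since $p$-overgroups are solvable and $F(G)=1$.

(b) Suppose that $B$ is transitive, and let $B_0\ne1$ be an abelian normal subgroup of $B$. The orbits of $B_0$ form a block system. Its kernel is nontrivial and hence transitive, so $B_0$ is transitive. The same argument shows that a subgroup of $B_0$ of prime order is transitive. Then $G$ is solvable by Lemma 2.3, a contradiction. Thus $B$ is intransitive, and any subgroup $AB^x$ is proper.

(c) Suppose that the indices are coprime, with $p\nmid|G:H_2|$. Then $G=H_2H_1$, so $H_1$ is transitive on the conjugates of $H_2$. The group $O_p(H_1)$ lies in one of these conjugates, and hence in all. But $H_2$ is core-free. ∎

## 4. The proper overgroups of A

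From now on, **$p$ is the largest prime dividing $|F(A)|$, and $R=O_p(A)$**. For $q>p$, every $A$-invariant $q$-subgroup meets $A$ trivially.

**Lemma 4.1.** *Let $H\in\mathcal H$, and let $V\le H$ be an $A$-invariant $q$-subgroup, for any prime $q$. Then $[V,A]\le O_q(H)$. If $AV$ is twisted, then $q\nmid|N_H(A):A|$.*

*Proof.* By Theorem A in $H$, the subgroup $[V,A]A_H$ is subnormal in $H$. It normalizes $[V,A]$, so $[V,A]\le O_q(H)$.

If $AV$ is twisted, then $AV=A^{AV}=A[V,A]\le AO_q(H)$. Suppose that $A$ is normal of index $q$ in some $A_1\le H$. Then $A$ is neither subnormal nor self-normalizing in the $q$-overgroup $A_1O_q(H)$. This contradicts Corollary 2.5. ∎

**Lemma 4.2.** *Let $H\in\mathcal H$, and put $R_0=R\cap A_H=O_p(A_H)$.*

(a) *The group $R^H/R_0$ has a nilpotent normal $p$-complement $J/R_0$. If a prime $q$ divides $|J/R_0|$, then $R$ acts nontrivially on $O_q(J/R_0)$ and on some $q$-chief factor of $H/A_H$. In particular, $q>p$.*

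(b) *If $E$ is a $p$-overgroup full in $H$, then $R^E\in\mathrm{Syl}_p(R^H)$.*

*Proof.* (a) Since $[R,A_H]\le R_0$, the group $R^H$ centralizes $A_H/R_0$. Thus $[R,H]R_0/R_0$ is a central extension of the nilpotent group $[R,H]A_H/A_H$, and is nilpotent. As $R^H=R[R,H]$, the required complement exists.

If $R$ centralized $O_q(J/R_0)$, then so would $R^H$. This Sylow subgroup would then be a direct factor of $R^H/R_0$, which is impossible because $R^H$ is generated by $p$-elements. Hence $R$ acts nontrivially on some $q$-chief factor of $H/R_0$. This factor is $H$-isomorphic to one above $A_H$. There $R$ acts by scalars, so $p\mid q-1$.

(b) By Proposition 2.4, $RA_E$ is subnormal in $E$. So $R$ is subnormal in $E$, and $R^E$ is a $p$-group.

Let $L\le H$ be an $\ell$-overgroup with $\ell\ne p$. By Proposition 2.4, the image of $R$ in $L/A_L$ is a Sylow $p$-subgroup of its normal closure. Also $R^L\cap A_L$ is central in $A_L$ modulo $O_p(A_L)$, so its Sylow $p$-subgroup is $O_p(A_L)=R\cap A_L$. Hence $R\in\mathrm{Syl}_p(R^L)$, and
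$$R^L=R\,O^p(R^L)\le RJ.$$
Thus $L$ normalizes $RJ$. It follows that $N_H(RJ)$ has $p$-power index in $H$. Therefore $H=N_H(RJ)E$ and $R^H=R^EJ$. Since $R_0\in\mathrm{Syl}_p(J)$, the result follows. ∎

For a $p$-overgroup $E$, define
$$Y(E)=\langle R^g: g\in G,\ A^g\le E\rangle .$$
This subgroup is normalized by $N_G(E)$.

**Lemma 4.3.** *Let $E$ be a $p$-overgroup full in $H\in\mathcal H$. Put $Y=Y(E)$ and $X=Y^H$. Then $Y\in\mathrm{Syl}_p(X)$ and $H=XN_H(Y)$. Moreover, $X/O_p(X)$ has a nilpotent normal $p$-complement, all of whose prime divisors exceed $p$.*

*Proof.* If $A^g\le E$, then $E$ is also a $p$-overgroup of $A^g$ that is full in $H$. The group $Y$ is the product of the corresponding groups $(R^g)^E$, and $X$ is the product of the groups $(R^g)^H$. Apply Lemma 4.2 to each of them, and then use the Frattini argument. ∎

**Lemma 4.4.** *Suppose that all $p$-overgroups are untwisted, and let $A\le H\le G$. Every $p$-overgroup in $H$ lies in one that is full in $H$, and the full ones are conjugate. If a $p$-overgroup $E$ is not full in $G$, then $p$ divides $|N_G(E):E|$.*

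*Proof.* Put $O=O^p(A)$. The $p$-overgroups in $H$ correspond to the $p$-subgroups of $N_H(O)/O$ that contain $A/O$. By Lemma 2.1(b), $p\nmid|H:N_H(O)|$. Now apply Sylow theory in $N_H(O)/O$. ∎

The next lemma uses the maximal-intersection argument familiar from Thompson's transitivity theorem.

**Lemma 4.5.** *Suppose that $AV$ is twisted for some $A$-invariant $p$-subgroup $V$.*

(a) *Every $p$-overgroup other than $A$ is twisted.*

(b) *For $H\in\mathcal H$, every $A$-invariant $p$-subgroup of $H$ lies in $RO_p(H)$.*

(c) *The set $\{H\in\mathcal H:R\le O_p(H)\}$ has a member that contains all the others.*

*Proof.* (a) Replace $V$ by $N_{VR}(R)$. This group properly contains $R$, so $AV$ is still twisted. Lemma 4.1, applied in $N_G(R)$, gives $p\nmid|N_G(A):A|$. This excludes untwisted $p$-overgroups other than $A$.

(b) Let $U\le H$ be an $A$-invariant $p$-subgroup. By (a), $AU=A^{AU}=A[U,A]$. So $U=(A\cap U)[U,A]\le RO_p(H)$.

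(c) Every maximal $A$-invariant $p$-subgroup of $G$ contains $R$. Suppose that there are two of them, $P_1\ne P_2$, and choose them with $D=P_1\cap P_2$ as large as possible. By (b), $O_p(N_G(D))$ contains both groups $N_{P_i}(D)$, and these are larger than $D$. A maximal $A$-invariant $p$-subgroup containing $O_p(N_G(D))$ must then equal both $P_1$ and $P_2$, a contradiction. So there is a unique one, $P^*$.

Let $H\in\mathcal H$ with $R\le O_p(H)$, and put $H_1=N_G(O_p(H))\ge H$. By (b), $O_p(H_1)\ge N_{P^*}(O_p(H))$. The latter group is larger than $O_p(H)$ unless $O_p(H)=P^*$. Iterating gives $H\le N_G(P^*)$. ∎

## 5. The subgroup A is abelian

Suppose that $A$ is nonabelian. By Theorem A in the proper overgroups, $1\ne F(A')\le F(H)$ for every $H\in\mathcal H$. Lemma 3.3(c) gives:
$$\text{no two members of }\mathcal H\text{ have coprime indices in }G.\tag{2}$$

Let $\mathcal K$ be the set of subgroups of $G$ of prime order greater than $p$ that are normalized, but not centralized, by $A$. Lemma 2.2(b) gives, for $q>p$:
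$$\text{an }A\text{-invariant }q\text{-subgroup not centralized by }R\text{ contains a member of }\mathcal K.\tag{3}$$

### Step 1. The set $\mathcal K$ is nonempty.

Suppose that it is empty, and take $H,E,Y,X$ as in Lemma 4.3. We claim that
$$|H:N_H(W(Y))|\text{ is }1\text{ if }p\text{ is odd, and is a power of }3\text{ if }p=2.\tag{4}$$

Apply (3) to each $A^g\le E$. It shows that $Y$, and hence $X$, centralizes $O_q(X)$ for all $q>p$. Let $X_0=X$ if $p$ is odd. If $p=2$, let $X_0$ be a Hall $3'$-subgroup of $X$ containing $Y$. In both cases $X_0$ is solvable and $6\nmid|X_0|$.

The group $D=O_{p'}(X_0)$ centralizes $O_p(X)$. Its image in $X/O_p(X)$ lies in the nilpotent normal $p$-complement. So $D$ is nilpotent and subnormal in $X$, with all prime divisors greater than $p$. Hence $D\le Z(X)$.

The Glauberman–Stellmacher theorem gives $W(Y)\times D\trianglelefteq X_0$, so $W(Y)\trianglelefteq X_0$. Since $H=XN_H(Y)$, this proves (4).

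Now let $H$ be an $\ell$-overgroup full in $G$, with $\ell\ne p$. Here $E=A$ and $Y=R$. If $p$ is odd, then (4) shows that $N_G(W(R))$ has $p$-power index. Together with a $p$-overgroup full in $G$, this contradicts (2).

If $p=2$, then (4) shows that the index of $N_G(W(R))$ is a $\{2,3\}$-number. Among the members of $\mathcal H$ with such an index, choose $H$ with $|H|_2$ maximal, and take $E$ and $Y$ for this $H$. By (4), the index of $N_G(W(Y))$ is also a $\{2,3\}$-number, and this group contains $N_G(E)$. By Lemma 4.4 and maximality, $E$ is full in $G$. So $H$ has 3-power index. Together with a 3-overgroup full in $G$, this contradicts (2).

### Step 2. A distinguished member $M$ of $\mathcal H$.

Suppose that $H\in\mathcal H$ contains a subgroup $K\in\mathcal K$ of order $q$. Then $K\le O_q(H)$ by Lemma 4.1. By Lemma 2.2(b), $O_q(H)$ is abelian, and $\Omega_1(O_q(H))$ is generated by the members of $\mathcal K$ of order $q$ in $H$.

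All members of $\mathcal K$ centralize $A'$, so they lie in $N_G(A')\in\mathcal H$. Therefore $K^*=\langle\mathcal K\rangle$ is abelian, and it is characteristic in every member of $\mathcal H$ that contains it. Put $M=N_G(K^*)$. Then $M\in\mathcal H$ and $N_G(M)=M$.

**(M1)** *If $H\in\mathcal H$ contains a member of $\mathcal K$, then $H\le M$.*

Let that member have order $q$. The normalizer of $\Omega_1(O_q(H))$ belongs to $\mathcal H$ and contains both $H$ and $K^*$. So it normalizes $K^*$.

Fix $K\in\mathcal K$, of order $q$, and put $V=\Omega_1(O_q(M))$.

**(M2)** *If $S$ is a nonabelian $A$-invariant subgroup of $A^M$, then $N_G(S)\le M$.*

The solvable group $A^M$ acts on $V$ by scalars. So $S'$ centralizes $K$, and (M1) applies to $N_G(S')$.

**(M3)** *Every overgroup in which $A$ is subnormal lies in $M$.*

It suffices to show that $A^g\le M$ implies $g\in M$, since we can then ascend a subnormal chain. By (M2), $N_G(A)\le M$. As $AK$ is twisted, Lemma 4.1 gives $q\nmid|N_G(A):A|$.

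If $A^g\le M$, then $A^g\cap V=1$, so $A^g$ cannot centralize $V$. It acts on $V$ by scalars, by Lemma 2.2(a). Thus $M$ contains a member of $\mathcal K^g$. Applying (M1) to $A^g$ gives $M\le M^g$, and so $g\in M$.

**(M4)** *Let $H\in\mathcal H$ with $H\not\le M$, and let $t\in R$. Suppose that, for every $h\in H$, all $p'$-elements of $\langle t,t^h\rangle$ centralize $R\cap A_H$. Then $t\in O_p(H)$.*

Use the notation of Lemma 4.2. The group $C_J(R_0)$ is a central extension of a subgroup of $J/R_0$, so it is nilpotent. Its Hall $p'$-subgroup is normal in $H$ and involves only primes greater than $p$. By (3) and (M1), this Hall subgroup is centralized by $R$, and hence by $R^H$.

All $p'$-elements of $\langle t,t^h\rangle$ are therefore central in that group. Being generated by $p$-elements, it is a $p$-group. Now apply Baer's theorem.

### Step 3. The contradiction.

Let $\pi$ be the set of primes dividing $|G:M|$. For each $\ell\in\pi$, choose an $\ell$-overgroup $E_\ell$ full in $G$. Then $E_\ell\not\le M$. So $E_\ell$ is twisted by (M3), and $A_{E_\ell}$ is abelian by (M2). By (2), it suffices to find one member of $\mathcal H$ containing all the $E_\ell$.

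*Suppose that $R$ is abelian.* By (M4), $R\le O_p(E_\ell)$ for every $\ell\in\pi$. If equality always holds, take $N_G(R)$. Equality can fail only for $\ell=p$. In that case $AO_p(E_p)$ is twisted, and Lemma 4.5(c) supplies the required subgroup.

*Suppose that $R$ is nonabelian.* We first show that $p\notin\pi$. Otherwise put $S=O_p(E_p)\cap M$, which contains $R$. The group $AS$ is either $A$ or twisted, so $AS=A^{AS}\le A^M$. By (M2), $N_G(S)\le M$. This forces $S=O_p(E_p)$ and then $E_p\le M$, a contradiction.

For $\ell\in\pi$, put
$$R_\ell=R\cap A_{E_\ell}=O_p(E_\ell).$$
This group is abelian, so it is proper in $R$. By Proposition 2.4, $R/R_\ell$ is cyclic of order dividing $\ell-1$. In particular, $\ell>p$. By (M4), $C_R(R_\ell)=R_\ell$, and so $R_\ell\ne1$.

Suppose that $R_\ell\ne R_m$ for primes $\ell>m$ in $\pi$. Both groups are abelian and self-centralizing in $R$, so there is $t\in R_m\setminus R_\ell$. Put $U=\Omega_1(R_\ell)$. The element $t$ centralizes $U\cap R_m$, which has index at most $p$ in $U$.

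Let $h\in E_\ell$, and let $y$ be a $p'$-element of $\langle t,t^h\rangle$. Then
$$|[U,y]|=|U:C_U(y)|\le p^2.$$
By Lemma 4.2(a) and Proposition 2.4, $y$ is an $\ell$-element. Since $\ell>m>p$, the prime $\ell$ does not divide $|\mathrm{GL}_2(p)|$. So $y$ centralizes $U$, and hence centralizes the abelian group $R_\ell$. Now (M4) gives $t\in R_\ell$, a contradiction.

Thus all the $R_\ell$ coincide, and their normalizer contains every $E_\ell$. This contradicts (2). **Hence $A$ is abelian.**

## 6. The abelian case

We need the following form of Alperin's fusion argument [1]. We say that $N$ *controls $s$-fusion* if $g\in C_G(U)N$ whenever $U$ and $U^g$ are $s$-subgroups of $N$.

**Lemma 6.1.** *Let $s$ be a prime, and let $N\le G$ contain $P\in\mathrm{Syl}_s(G)$. Suppose that every nontrivial $s$-subgroup has a conjugate $U_0$ such that $N$ contains a Sylow $s$-subgroup of $N_G(U_0)$ and*
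$$N_G(U_0)=C_G(U_0)N_N(U_0).$$
*Then $N$ controls $s$-fusion.*

*Proof.* Conjugating in $N$, we may assume that $1\ne U\le P$ and that $N_P(U_0)$ is a Sylow $s$-subgroup of $N_G(U_0)$. It suffices to show that every conjugation $U\to U^g=U_0$ is induced by an element of $N$. We use downward induction on $|U|$.

The case $U=P$ is the hypothesis. If $U<P$, choose $n\in N_G(U_0)$ with $N_P(U)^{gn}\le P$. By induction, conjugation by $gn$ on $N_P(U)$ is induced by $N$. By hypothesis, so is conjugation by $n^{-1}$ on $U_0$. ∎

Since $A$ is abelian, $p$ is the largest prime dividing $|A|$, and $R\in\mathrm{Syl}_p(A)$. Also $A_H\le Z(A^H)$ for every overgroup $H$. Proposition 2.4, Corollary 2.5(b) and Lemma 4.2(a) now give two facts:

- Every twisted $q$-overgroup has a normal Sylow $q$-subgroup.
- For $H\in\mathcal H$, the group $R^H$ has a nilpotent normal $p$-complement.

Let $\tau$ be the set of primes $q>p$ such that $R$ acts nontrivially on some $A$-invariant $q$-subgroup of $G$.

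### Step 1. Sylow subgroups for the primes in $\tau$.

Suppose that $H\in\mathcal H$ contains an $A$-invariant $q$-subgroup $V$, with $q>p$, that is not centralized by $R$. We claim that $H$ has a normal Sylow $q$-subgroup.

By Lemmas 2.2(b) and 4.1, $V=[V,A]\le O_q(H)$. So a $q$-overgroup full in $H$ contains $AV$ and is twisted. Its normal Sylow $q$-subgroup $Q_1$ satisfies $Q_1=[Q_1,A]\le O_q(H)$, by the same lemmas. This proves the claim.

Let $q\in\tau$, and choose $Q$ maximal among the $A$-invariant $q$-subgroups not centralized by $R$. The claim, applied to $N_G(Q)$, shows that $Q\in\mathrm{Syl}_q(G)$. By Lemma 2.2(b), $Q$ is abelian, $A/C_A(Q)$ is cyclic, and $C_Q(R)=1$.

The claim also applies to $N_G(\langle x\rangle)$ for $1\ne x\in Q$. Hence every nontrivial $q$-element lies in exactly one Sylow $q$-subgroup of $G$.

### Step 2. A distinguished member $N$ of $\mathcal H$.

We prove two statements.

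**(N1)** *There is $N\in\mathcal H$ with $R\le O_p(N)$ that contains every $H\in\mathcal H$ with $R\le O_p(H)$.*

**(N2)** *If $A^g\le H\in\mathcal H$, then $RO_p(H)$ and $R^gO_p(H)$ are conjugate in $H$.*

Suppose first that some $p$-overgroup is twisted. It has a normal Sylow $p$-subgroup, so Lemma 4.5 applies and gives (N1). By Lemma 4.5(a), every $p$-overgroup has a normal Sylow $p$-subgroup. Lemma 4.5(b) then gives $RO_p(H)\in\mathrm{Syl}_p(H)$. The same holds for $R^gO_p(H)$, which proves (N2).

Now suppose that all $p$-overgroups are untwisted. Fix one, $E_0$, that is full in $G$. Let $R\le P\in\mathrm{Syl}_p(E_0)$, and put $Y_0=Y(E_0)$ and $N_0=N_G(Y_0)$.

*The group $N_0$ controls $p$-fusion.* Let $U\ne1$ be a $p$-subgroup, and let $S\in\mathrm{Syl}_p(N_G(U))$. By Lemma 3.3(b), after conjugating $U$ and $S$ there is a pair $(H,E)$ such that:

- $H\in\mathcal H$, and $E$ is a $p$-overgroup full in $H$;
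- $S\le E$ and $N_G(U)=C_G(U)N_H(U)$.

Choose such a pair with $|E|$ maximal, and put $Y=Y(E)$. The group $Y^H$ is a product of normal $p$-nilpotent subgroups, so it has a normal $p$-complement $K$. By Lemma 4.3, $H=KN_H(Y)$.

Since $K$ is a $p'$-group, both $N_H(U)$ and $N_H(U)\cap N_H(Y)$ map onto $N_{H/K}(UK/K)$. Also $N_K(U)=C_K(U)$. So $H_1=N_G(Y)$ satisfies $N_G(U)=C_G(U)N_{H_1}(U)$.

Since $N_G(E)\le H_1$, Lemma 4.4 and maximality show that $E$ is full in $G$. Hence $E$ is conjugate to $E_0$, and $H_1$ is conjugate to $N_0$. Lemma 6.1 now applies.

*The group $N_0$ normalizes $R$.* The focal subgroup theorem gives $P\cap G'=P\cap N_0'$. Since $G=A^G=AG'$, we have $P=R(P\cap G')\le RN_0'$. Therefore
$$N_0=R\,O^p(N_0).$$
It remains to show that each $\ell$-subgroup $B$ of $N_0$, with $\ell\ne p$, normalizes $R$.

The $p'$-group $O^p(A)$ and the $p$-group $Y_0$ are both normal in $E_0$, so they commute. Put $C=C_G(Y_0)$ and $D=\langle R^b:b\in B\rangle\le Y_0$. Then $\langle A,B\rangle\le CDB$. By hereditary permutability, $A^xB$ is a subgroup for some $x=cdb$ with $c\in C$, $d\in D$ and $b\in B$.

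The group $R^x=R^{db}$ is a Sylow $p$-subgroup of $A^xB$. It therefore equals $A^xB\cap Y_0$ and is normal in $A^xB$. Thus $B$ normalizes $R^d$. It follows that $R\Phi(D)=R^d\Phi(D)$ is $B$-invariant, and so equals $D$. Hence $D=R$, as required.

These two assertions show that $R$ is its only $G$-conjugate inside $P$. So no $p$-subgroup of $G$ contains two distinct conjugates of $R$. This gives (N1) with $N=N_G(R)$, and Sylow's theorem gives (N2).

### Step 3. The subgroup $N$ is a $\tau'$-group.

Suppose that $q\in\tau$ divides $|N|$, and let $Q$ be as in Step 1. Choose $x\in N$ of order $q$ such that $E=A\langle x\rangle$ is a subgroup. Then $R=E\cap O_p(N)$ is normal in $E$. We claim that
$$A\text{ normalizes }\langle x\rangle,\qquad [R,x]=1.\tag{5}$$
If $E$ is twisted, then $\langle x\rangle\trianglelefteq E$ and (5) follows. Otherwise $x$ normalizes $A$, and it suffices to show that $x$ centralizes $A$. Suppose that it does not.

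If $A$ has rank at least 3, then some $1\ne a\in A$ centralizes both $Q$ and $Q^x$, because $A$ induces a cyclic group on each. By Step 1, $C_G(a)$ has a normal Sylow $q$-subgroup. So $Q=Q^x$ and $x\in Q$. Then $[R,x]\le A\cap Q=1$, contrary to $C_Q(R)=1$.

If $A$ has rank at most 2, then $q$ divides $|\mathrm{GL}_2(s)|$ for some prime $s\le p<q$. This forces $s=p=2$ and $q=3$. So $A=R$ has rank 2, and $x$ permutes its three involutions transitively.

For $\ell\in\tau$, Step 1 gives a Sylow $\ell$-subgroup that centralizes one of these involutions. For odd $\ell\notin\tau$, we have $\ell\ge5$ and every $\ell$-overgroup is untwisted. So some Sylow $\ell$-subgroup normalizes $A$ and centralizes its involutions. Thus the centralizer of an involution of $A$ has 2-power index. Together with a Sylow 2-subgroup containing $A$, this contradicts Lemma 3.3(c). This proves (5).

Let $Q^g$ be the unique Sylow $q$-subgroup containing $x$. By (5), it is $A$-invariant. By (5) and Lemma 2.2(b), $R$ centralizes it. The group $H=N_G(Q^g)$ contains both $A$ and $A^g$. Now $RO_p(H)$ centralizes $Q^g$, whereas $R^g$ does not. This contradicts (N2).

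### Step 4. The subgroup $N$ is a Hall subgroup that controls conjugacy.

Let $H\in\mathcal H$. Let $K$ be the nilpotent normal $p$-complement of $R^H$, and let $E$ be a $p$-overgroup full in $H$. By Lemma 4.2, $K$ is a $\tau$-group and $H=KN_H(R^E)$. By Step 1, $K$ is abelian. By (N1), $N_H(R^E)\le N$. Hence
$$H=K\rtimes(H\cap N).$$

In particular, $N$ contains every $\ell$-overgroup with $\ell\notin\tau$. So $N$ is a Hall $\tau'$-subgroup of $G$. Lemma 3.3(b) and the Schur–Zassenhaus theorem now give the following.

**(N3)** *If $B\le G$ and $F(B)\ne1$, then $B$ has a normal abelian Hall $\tau$-subgroup, with a complement that is conjugate in $G$ to a subgroup of $N$.*

Let $s\notin\tau$, and let $U\ne1$ be an $s$-subgroup. The normal Hall $\tau$-subgroup of $N_G(U)$ centralizes $U$. By (N3) and Lemma 6.1, $N$ controls $s$-fusion.

We claim that every $1\ne g\in N$ has the following properties:

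- **(i)** if $g^x\in N$, then $x\in C_G(g)N$;
- **(ii)** $C_N(g)$ is a Hall $\tau'$-subgroup of $C_G(g)$.

First, (i) implies (ii). By (N3), there is a Hall $\tau'$-subgroup $L$ of $C_G(g)$ with $L^x\le N$ for some $x$. Since $g\in L$, (i) gives $x=cn$ with $c\in C_G(g)$ and $n\in N$. Then $L^c\le C_N(g)$.

By control of fusion, both properties hold for elements of prime power order. For general $g$, let $u$ be a power of $g$ of prime order, and let $K$ be the normal Hall $\tau$-subgroup of $C_G(u)$. If $g^x\in N$, then $x\in C_G(u)N=KN$. Write $x=kn$ accordingly. Then $[g,k]\in K\cap N=1$, which proves (i).

### Step 5. The final count.

We are now in a special case of the Brauer–Suzuki normal complement theorem, and a direct count suffices. Put $n=|G:N|=|G|_\tau>1$.

Every $\tau'$-element is conjugate into $N$, by (N3). For $1\ne g\in N$, the number of elements of $G$ whose $\tau'$-part is conjugate to $g$ is
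$$|G:C_G(g)|\cdot|C_G(g)|_\tau=\frac{|G|}{|C_N(g)|}=n\,|N:C_N(g)|,$$
by (N3) and (ii). By (i), we may sum over the nonidentity conjugacy classes of $N$. The total is $n(|N|-1)=|G|-n$. Therefore **$G$ has exactly $n$ $\tau$-elements.**

For a $\tau$-element $x\ne1$, let $K_x$ be the normal abelian Hall $\tau$-subgroup of $C_G(x)$. If $1\ne y\in K_x$, then $K_x\le K_y$, and by symmetry $K_x=K_y$. So the subgroups $K_x$ partition the nonidentity $\tau$-elements. Each $K_x$ is a Hall subgroup of $G$, because the Sylow subgroups for the primes in $\tau$ are abelian.

By (N3), the Hall $\tau$-subgroup of $N_G(K_x)$ is abelian, so it equals $K_x$. Thus $K_x$ has at least $n/|K_x|$ conjugates. Together they contain at least
$$\frac{n}{|K_x|}\,(|K_x|-1)\ge\frac n2$$
nonidentity $\tau$-elements.

There are only $n-1$ such elements, so all the $K_x$ are conjugate. Every prime in $\tau$ then divides $|K_x|$, and so $|K_x|=n$. Hence $K_x$ consists of all the $\tau$-elements of $G$. It is a nontrivial abelian normal subgroup, contrary to Lemma 3.2.

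This completes the proof of Theorem A. ∎

## 7. Sharpness

**Example 7.1: the Maier–Schmid theorem does not extend.** Let $V$ be an $\mathbb F_q$-space, let $H\le\mathrm{GL}(V)$ be a $q'$-group, and let $A\le H$ consist of scalars. We show that $A$ is hp in $G=V\rtimes H$.

Write a subgroup $B$ as $(B\cap V)B_0$, with $B_0$ a $q'$-group. By the Schur–Zassenhaus theorem, there is $x\in\langle A,B\rangle$ such that $A$ and $B_0^x$ lie in a common $q'$-subgroup. This subgroup embeds in $G/V$, so $A$ centralizes $B_0^x$. Also $A$ normalizes $B^x\cap V$. Hence $A$ normalizes $B^x$.

Take $H=\mathrm{SL}_2(5)<\mathrm{GL}_2(11)$ and $A=\{\pm1\}$. Then $G$ is perfect and $A_G=1$. The group $A^G=VA$ is not nilpotent, and it contains the noncyclic chief factor $V$.

**Example 7.2: $A/A_G$ need not be nilpotent.** Let $q\ge5$ be prime. Let $G$ be the group of permutations of $\mathbb Z/q^2$ of the form
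$$z\mapsto b+az+qcz^2,\qquad q\nmid a,$$
and let $A$ be the stabilizer of $0$. Then $A_G=1$. The elements $z\mapsto-z$ and $z\mapsto z+qz^2$ of $A$ have orders $2$ and $q$ and do not commute. So $A$ is not nilpotent.

To see that $A$ is hp, let $B\le G$ and let $\Delta$ be the orbit of $0$ under $\langle A,B\rangle$. It suffices to find a $B$-orbit in $\Delta$ that is a block. Indeed, the stabilizer of that block is then $A^xB$ for some $x\in\langle A,B\rangle$.

Since $G$ contains all translations, its blocks are the points, the residue classes modulo $q$, and the whole set. The action on the set of residue classes is affine, as is the action of a class stabilizer on its class. If $B$ stabilizes a class, it therefore fixes a point of that class or is transitive on it.

The only remaining case is that $\Delta=\mathbb Z/q^2$ and $B$ stabilizes no class. Then $B$ contains a map $f(z)=z+b+qh(z)$ with $q\nmid b$ and $\deg h\le2$. Since $q\ge5$,
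$$f^q(z)=z+qb+q\sum_{y\in\mathbb F_q}h(y)=z+qb.$$
So $f$ is a $q^2$-cycle and $B$ is transitive. Thus $A$ is hp.
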